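\documentclass[a4paper,leqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\bs}{\mathbb S}
\newcommand{\be}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\co}{\mathrm{c}_0}
\newcommand{\vare}{\varepsilon}
\newcommand{\cbi}{i_{\mathrm{CB}}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cotype}{\mathcal{COT}}
\newcommand{\type}{\mathcal{TYP}}
\newcommand{\sepref}{\mathcal{SR}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[The exact $C(K)$-distortion of the Hamming cube and of $\ell_p$]
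{The exact $C(K)$-distortion of the Hamming cube and of $\ell_p$, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  For $1\leq p<\infty$ and $r\in\bn$, the least distortion of an
  embedding of $\ell_p$ into $C([0,\omega^r])$ is shown to be
  $(1+1/r)^{1/p}$. This determines the distortion of the infinite
  Hamming cube, and of each of its segments, in every $C(K)$ with $K$
  countably infinite and compact. The spaces $\ell_1$ and $L_1$ are
  shown to embed almost isometrically into $C([0,\omega^\omega])$. For
  a separable Banach space $X$, the largest
  $C([0,\omega^\alpha])$-distortion of a renorming of $X$ is $1$ if the
  Szlenk index of $X$ is at most $\alpha$, and $2$ otherwise. These
  results answer three questions of Baudier, Freeman, Schlumprecht and
  Zs\'ak.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}

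Aharoni~\cite{A} discovered in 1974 that $\co$ contains a bi-Lipschitz
copy of every separable metric space, and that a copy of $\ell_1$ must
have distortion at least $2$. After improvements by Assouad~\cite{As}
and Pelant~\cite{Pe}, Kalton and Lancien~\cite{KL} showed that
distortion $2$ always suffices, and that the best constant for $\ell_p$
is $2^{1/p}$. Every infinite-dimensional $C(K)$-space contains $\co$
isometrically, so the bound $2$ holds for all these targets. If $K$ is
an uncountable compact metric space, then $C(K)$ is isometrically
universal. The problem is thus to find out how much is gained over
$\co$ when $K$ is countable.

Following~\cite{B}, this problem was studied by Baudier, Freeman,
Schlumprecht and Zs\'ak~\cite{BFSZ} by means of the infinite Hamming
cube $\Delta_\infty$ and its segments $\Delta_k$. Their Theorems 1 and 6
give
\begin{equation}
  \label{eq:old}
  \frac{r+1}{r}\leq c_{C([0,\omega^r])}(\Delta_k)\leq
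  \min\Big\{\frac kr,2\Big\}\qquad (1\leq r<k<\infty)\ ,
\end{equation}
where $c_N(M)$ is the infimum of the distortions of embeddings of $M$
into $N$. The two bounds agree only if $k=r+1$ or $r=1$. They also
embedded $\Delta_\infty$ almost isometrically into
$C([0,\omega^\omega])$, and they asked three questions. The first is
whether $\ell_1$ embeds in the same way. The second is whether some
$C(K)$ with $K$ countable is almost isometrically universal for a
nontrivial class of Banach spaces. The third asks for the
$C([0,\omega^\alpha])$-distortion of the classes $\type$, $\cotype$ and
$\sepref$ of separable Banach spaces that have nontrivial type, have
nontrivial cotype, or are reflexive, respectively.

Proch\'azka and S\'anchez-Gonz\'alez~\cite{PS1} found a countable metric
space that needs distortion $2$ in every $C(K)$ with $K$ countably
infinite. It lies isometrically in a renorming of $\ell_1$, which
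settles the third question for $\cotype$. As they show, it does not
embed into $L_1$ with distortion less than $2$, so it gives no
information about $\ell_1$ itself. In~\cite{PS2} they proved that
$C([0,\omega^\alpha])$ does not embed with distortion less than $2$ into
$C(K)$ if $K^{(\alpha)}=\emptyset$. These problems are also discussed in
the recent monograph~\cite{BL}. To our knowledge, no embedding of
$\ell_1$ with distortion less than $2$ into any $C(K)$ with $K$ countable
was known.

We show that the lower bound in~\eqref{eq:old} is the true value for
every $k>r$. In fact, it is attained by a single map defined on the
whole of $\ell_1$. The method applies to many other spaces, and it leads
to answers to all three questions.

\subsection{Notation and Definitions}

Banach spaces are real, compact spaces are Hausdorff, and
$L_1=L_1[0,1]$. The \emph{distortion} of an injective map $f$ between
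metric spaces is the product of the Lipschitz constants of $f$ and
$f^{-1}$. We say that $M$ embeds \emph{almost isometrically} into $N$ if
$c_N(M)=1$. For a class $\cC$ we put $c_N(\cC)=\sup_{M\in\cC}c_N(M)$.
We identify $\Delta_\infty$ with the subset of $\ell_1$ formed by the
indicator functions of finite subsets of $\bn$. The segment $\Delta_k$
corresponds to the sets with at most $k$ elements.

The Cantor-Bendixson derivatives of a compact space $K$ are denoted by
$K^{(\alpha)}$. For countable $K$, the index $\cbi(K)$ is the least
$\alpha$ with $K^{(\alpha)}=\emptyset$. By the theorem of Mazurkiewicz
and Sierpi\'nski~\cite{MS}, a countably infinite compact space $K$ is
homeomorphic to $[0,\omega^\alpha\cdot n]$, where $1\leq\alpha<\omega_1$,
$\cbi(K)=\alpha+1$ and $n=\abs{K^{(\alpha)}}<\infty$. For
$\beta\leq\gamma$, extension by zero embeds $C([0,\beta])$ isometrically
into $C([0,\gamma])$.

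Let $X$ be a separable Banach space and $\vare>0$. Put
$B_\vare^0=B_{X^*}$. Let $B_\vare^{\beta+1}$ consist of those
$x^*\in B_\vare^\beta$ for which $\diam(W\cap B_\vare^\beta)>\vare$ for
every $w^*$-neighbourhood $W$ of $x^*$, and take intersections at limit
ordinals. Then $\Sz(X,\vare)$ is the least $\beta$ with
$B_\vare^\beta=\emptyset$, or $\infty$ if there is none. The
\emph{Szlenk index} of $X$ is $\Sz(X)=\sup_{\vare>0}\Sz(X,\vare)$. We
use the following standard facts (see~\cite{L}). The index $\Sz(X)$ is
an isomorphic invariant. It equals $\omega^\gamma$ for some
$\gamma<\omega_1$ if $X^*$ is separable, and $\infty$ otherwise. It
equals $\omega$ for infinite-dimensional superreflexive spaces and $1$
for finite-dimensional ones. Finally, the indices of separable reflexive
spaces are unbounded in $\omega_1$, by Szlenk's construction~\cite{Sz}.

\subsection{Pairs of points and their limits}

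Let $0<\theta<1$. To embed a metric space $(M,d)$ into $C(K)$ with
distortion at most $1/\theta$, we need a family of $1$-Lipschitz real
functions on $M$, indexed continuously by $K$, such that for all
$x\neq y$ some member $g$ satisfies $\abs{g(x)-g(y)}\geq\theta d(x,y)$.
This inequality holds if, up to an additive constant,
\[
\tfrac\theta2 d(x,y)-d(x,\cdot)\ \leq\ g\ \leq\
d(y,\cdot)-\tfrac\theta2 d(x,y)\ .
\]
So each pair of points imposes a lower and an upper barrier. We adjoin
the pointwise limits of these barriers. From the resulting space we
repeatedly remove the points near which finitely many functions $g$
suffice. The number of steps after which constant functions suffice for
what is left will control the Cantor-Bendixson index of $K$.

This is a transfinite counterpart of property $\Pi(\lambda)$ of Kalton
and Lancien~\cite{KL}, and the exhaustion by finite sets in
Theorem~\ref{thm:criterion} is modelled on their construction. The
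limits of distance functions that we use are types in the sense of
Krivine and Maurey~\cite{KM}.

\subsection{Organization of the paper}

Section~\ref{sec:upper} contains a general embedding criterion
(Theorem~\ref{thm:criterion}) and three applications of it
(Theorems~\ref{thm:lp}, \ref{thm:neg} and~\ref{thm:szlenk}).
Section~\ref{sec:lower} gives the corresponding lower bounds
(Theorems~\ref{thm:lower} and~\ref{thm:renorm}). They are combined in
Section~\ref{sec:appl}. For $r\in\bn$, $1\leq p<\infty$ and
$r<k\leq\infty$ we obtain
\[
c_{C([0,\omega^r])}(\ell_p)=\Big(1+\frac1r\Big)^{1/p}
\qquad\text{and}\qquad
c_{C([0,\omega^r])}(\Delta_k)=1+\frac1r\ ,
\]
whereas $c_{C([0,\omega^r])}(L_1)-1$ has order $r^{-1/2}$. For every
separable Banach space $X$ and $1\leq\alpha<\omega_1$ we obtain
\[
\max\big\{c_{C([0,\omega^\alpha])}(Y):\,Y\text{ isomorphic to }X\big\}=
\begin{cases}
  1&\text{if }\Sz(X)\leq\alpha,\\
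  2&\text{if }\Sz(X)>\alpha.
\end{cases}
\]
It follows that the first two questions of~\cite{BFSZ} have positive
answers, and that the answer to the third is $2$ in all cases.

\section{Low distortion embeddings into $C(K)$-spaces}
\label{sec:upper}

\subsection{An embedding criterion}

Fix a nonempty separable metric space $(M,d)$. Let $\cL$ be the set of
$1$-Lipschitz functions $M\to\br$ with the topology of pointwise
convergence. Convergence in $\cL$ can be tested on a dense subset of
$M$, so $\cL$ is metrizable. The sets $\{g\in\cL:\,\abs{g(z)}\leq R\}$
are compact.

A \emph{pair space} over $M$ is a metrizable space $\Omega$ together
with a continuous map $\xi\mapsto(\tau_\xi,\sigma_\xi,\lambda_\xi)$ from
$\Omega$ to $\cL\times\cL\times(0,\infty)$ such that:
\begin{enumerate}
\item[(P1)] $\tau_\xi\geq0$, $\sigma_\xi\geq0$ and
  $\tau_\xi+\sigma_\xi\geq\lambda_\xi$ on $M$, for every $\xi\in\Omega$;
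\item[(P2)] for all $x\neq y$ in $M$ there is $\xi\in\Omega$ with
  $\tau_\xi=d(x,\cdot)$, $\sigma_\xi=d(y,\cdot)$ and
  $\lambda_\xi=d(x,y)$;
\item[(P3)] for all $z\in M$ and $R\geq1$ the set
  $\{\xi:\,\tau_\xi(z)+\sigma_\xi(z)\leq R,\ \lambda_\xi\geq1/R\}$ is
  compact.
\end{enumerate}
Fix a pair space $\Omega$, a compatible metric $\varrho\leq1$ on it, and
$\theta\in(0,1)$. Put
\[
L_\xi=\tfrac\theta2\lambda_\xi-\tau_\xi\qquad\text{and}\qquad
U_\xi=\sigma_\xi-\tfrac\theta2\lambda_\xi\ .
\]
A function $g\in\cL$ \emph{fits} $\xi$ if $L_\xi\leq g\leq U_\xi$. The
points fitted by constant functions form the closed set
\[
Z=\{\xi\in\Omega:\,\tau_\xi(z)+\sigma_\xi(w)\geq\theta\lambda_\xi
\text{ for all }z,w\in M\}\ .
\]
A set $S\subset\Omega$ is \emph{coherent} if $L_\xi\leq U_{\xi'}$ for all
$\xi,\xi'\in S$. Subsets and closures of coherent sets are coherent. If
$S$ is coherent and nonempty, then $\sup_{\xi\in S}L_\xi$ belongs to
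$\cL$ and fits every point of $S$.

For a closed set $A\subset\Omega$, let $A^{[1]}$ be the set of points of
$A$ that have no open neighbourhood $W$ for which $A\cap W$ is a finite
union of coherent sets. Put $A^{[0]}=A$ and
$A^{[\beta+1]}=(A^{[\beta]})^{[1]}$, and take intersections at limit
ordinals. All these sets are closed, and
\begin{equation}
  \label{eq:mono}
  A^{[\beta]}\subset A\cap B^{[\beta]}\qquad\text{whenever }A\subset B
  \text{ are closed.}
\end{equation}
Finally, call $V\subset\Omega$ \emph{$\alpha$-solvable} if there are a
countable compact space $K$, possibly empty, with
$K^{(\alpha)}=\emptyset$, and a continuous map $\Phi\colon K\to\cL$,
such that every $\xi\in V$ is fitted by some $\Phi(\kappa)$.

The first lemma glues a sequence of solutions together. It rests on the
fact that truncation does not increase Lipschitz constants.

\begin{lem}
  \label{lem:glue}
  Let $(V_n)_{n\in\bn}$ be compact $\alpha$-solvable subsets of
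  $\Omega$, let $c_n\in\br$ and let $g\in\cL$. Suppose that both
  \[
  g_n^+=\sup\big(\{g\}\cup\{L_\xi-c_n:\,\xi\in V_n\}\big)
  \quad\text{and}\quad
  g_n^-=\inf\big(\{g\}\cup\{U_\xi-c_n:\,\xi\in V_n\}\big)
  \]
  converge pointwise to $g$. Then there are a countable compact space
  $K$ with $\abs{K^{(\alpha)}}\leq1$ and a continuous map
  $\Phi\colon K\to\cL$ such that $g\in\Phi(K)$ and, for each $n$, every
  $\xi\in V_n$ is fitted by $\Phi(\kappa)+c_n$ for some $\kappa\in K$.
\end{lem}

\begin{proof}
  Since $V_n$ is compact, the functions $g_n^\pm$ are finite and so
  belong to $\cL$. Let $\Phi_n\colon K_n\to\cL$ witness that $V_n$ is
  $\alpha$-solvable. Let $K$ be the disjoint union of the spaces $K_n$
  together with a point $\infty$, whose neighbourhoods are the sets
  containing $\infty$ and all but finitely many $K_n$. Then $K$ is
  countable and compact, and $K^{(\alpha)}\subset\{\infty\}$. Define
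  $\Phi(\infty)=g$ and
  \[
  \Phi(\kappa)=\max\big\{g_n^-,\min\{\Phi_n(\kappa)-c_n,\,g_n^+\}\big\}
  \qquad(\kappa\in K_n)\ .
  \]
  This map takes values in $\cL$ and is continuous on each $K_n$. It is
  continuous at $\infty$ because $g_n^-\leq\Phi(\kappa)\leq g_n^+$ for
  $\kappa\in K_n$. Suppose that $\Phi_n(\kappa)$ fits $\xi\in V_n$.
  Since $L_\xi-c_n\leq g_n^+$ and $g_n^-\leq U_\xi-c_n$, we get
  $L_\xi-c_n\leq\Phi(\kappa)\leq U_\xi-c_n$.
\end{proof}

\begin{prop}
  \label{prop:compact}
  Let $\alpha<\omega_1$. If $V\subset\Omega$ is compact and
  $V^{[\alpha]}=\emptyset$, then $V$ is $\alpha$-solvable.
\end{prop}

\begin{proof}
  We use induction on $\alpha$. If $\alpha=0$, then $V$ is empty. If
  $V^{[\beta]}=\emptyset$ for some $\beta<\alpha$, then the induction
  hypothesis applies. By compactness, this covers limit ordinals.

  Assume then that $\alpha=\beta+1$ and that $S=V^{[\beta]}$ is
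  nonempty. Since $S$ is compact and $S^{[1]}=\emptyset$, we can write
  $S=S_1\cup\dots\cup S_m$ with each $S_i$ nonempty, closed and
  coherent. Choose $g_i\in\cL$ fitting all points of $S_i$. The compact
  sets
  \[
  V_{i,n}=\{\xi\in V:\,2^{-n}\leq\varrho(\xi,S)=\varrho(\xi,S_i)\leq
  2^{1-n}\}\qquad(1\leq i\leq m,\ n\in\bn)
  \]
  cover $V\setminus S$. By~\eqref{eq:mono} we have
  $V_{i,n}^{[\beta]}\subset V_{i,n}\cap S=\emptyset$, so they are
  $\beta$-solvable.

  Fix $i$. For each $z\in M$ the functions $\xi\mapsto L_\xi(z)$ and
  $\xi\mapsto U_\xi(z)$ are uniformly continuous on $V$, and
  $L_\xi(z)\leq g_i(z)\leq U_\xi(z)$ for $\xi\in S_i$. Every point of
  $V_{i,n}$ is within $2^{1-n}$ of $S_i$. Hence Lemma~\ref{lem:glue}
  applies to $(V_{i,n})_n$ with the ordinal $\beta$, with $g=g_i$ and
  with $c_n=0$. It shows that $S_i\cup\bigcup_nV_{i,n}$ is
  $(\beta+1)$-solvable. The disjoint union of the $m$ compact spaces
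  obtained in this way shows that $V$ is $(\beta+1)$-solvable.
\end{proof}

\begin{thm}
  \label{thm:criterion}
  Let $1\leq\alpha<\omega_1$. If $\Omega^{[\alpha]}\subset Z$, then there
  is a map $f\colon M\to C([0,\omega^\alpha])$ such that
  \[
  \theta d(x,y)\leq\norm{f(x)-f(y)}\leq d(x,y)\qquad\text{for all }
  x,y\in M\ .
  \]
\end{thm}

\begin{proof}
  Let $F_1\subset F_2\subset\dots$ be nonempty finite subsets of $M$
  with dense union. Consider the continuous functions
  \[
  m_n(\xi)=\min_{w\in F_n}U_\xi(w)\qquad\text{and}\qquad
  h_n(\xi)=\max_{z\in F_n}L_\xi(z)-m_n(\xi)-\frac1n\ .
  \]
  The closed sets $C_n=\{h_n\geq0\}$ increase with $n$, and their union
  is $\Omega\setminus Z$.

  We check that $C_n$ is compact. Fix $z_0\in F_1$. If $\xi\in C_n$, then
  $\tau_\xi(z)+\sigma_\xi(w)\leq\theta\lambda_\xi-1/n$ for some
  $z,w\in F_n$. By (P1) it follows that $\lambda_\xi\geq1/n$ and
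  \[
  \lambda_\xi\leq\tau_\xi(z_0)+\sigma_\xi(z_0)\leq
  \theta\lambda_\xi+2\diam F_n\ .
  \]
  Thus $\tau_\xi(z_0)+\sigma_\xi(z_0)\leq2\diam F_n/(1-\theta)$, and (P3)
  applies.

  The set $\Omega\setminus Z$ is therefore the union of $C_1$ and the
  compact sets $W_n=\{h_n\leq0\leq h_{n+1}\}$, $n\in\bn$. Write each $W_n$
  as a union of finitely many compact pieces (at least one, possibly
  empty) of the form $\{\xi\in W_n:\,c\leq m_n(\xi)\leq c+1/n\}$ with
  $c\in\br$. For $\xi$ in such a piece,
  \begin{equation}
    \label{eq:flat}
    L_\xi-c\leq 2/n\quad\text{and}\quad U_\xi-c\geq0\qquad\text{on }F_n\ .
  \end{equation}
  List $C_1$ with the constant $0$, then the pieces of $W_1$ with their
  constants, then those of $W_2$, and so on, as a sequence
  $(V_j,c_j)_{j\in\bn}$. Since $V_j^{[\alpha]}\subset V_j\cap Z=\emptyset$,
  each $V_j$ is $\alpha$-solvable by Proposition~\ref{prop:compact}.
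  Take $g=0$ in Lemma~\ref{lem:glue}. By~\eqref{eq:flat} the
  $1$-Lipschitz functions $g_j^\pm$ tend to $0$ on $\bigcup_nF_n$, and
  hence on $M$. Let $\Phi\colon K\to\cL$ be given by the lemma. Every
  $\xi\in\Omega$ is fitted by $\Phi(\kappa)+c$ for some $\kappa\in K$ and
  $c\in\br$. For $\xi\in Z$ this is because $0\in\Phi(K)$.

  Define $f\colon M\to C(K)$ by $f(z)(\kappa)=\Phi(\kappa)(z)$. This map
  is $1$-Lipschitz. Given $x\neq y$, take $\xi$ as in (P2), and take
  $\kappa$ and $c$ such that $\Phi(\kappa)+c$ fits $\xi$. Then
  \[
  f(x)(\kappa)-f(y)(\kappa)\geq L_\xi(x)-U_\xi(y)=\theta d(x,y)\ .
  \]
  Finally, since $\abs{K^{(\alpha)}}\leq1$, the space $K$ is homeomorphic
  to $[0,\gamma]$ for some $\gamma\leq\omega^\alpha$. So $C(K)$ embeds
  isometrically into $C([0,\omega^\alpha])$.
\end{proof}

We shall estimate derived sets by means of the following observation.
Note that the map $\pi$ need not be continuous.

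\begin{lem}
  \label{lem:seq}
  Let $A\subset\Omega$ be closed, let $\xi_0\in A^{[1]}$, and let
  $\pi\colon\Omega\to\br^2$ be bounded near $\xi_0$. Then there are
  sequences $(\xi_n)$ and $(\xi_n')$ in $A$ converging to $\xi_0$, and a
  sequence $(z_n)$ in $M$, such that $\pi(\xi_n)$ and $\pi(\xi_n')$
  converge to a common limit, and
  \[
  \tau_{\xi_n}(z_n)\to a\ ,\qquad\sigma_{\xi_n'}(z_n)\to b\ ,
  \qquad\text{where }a,b\geq0\text{ and }a+b\leq\theta\lambda_{\xi_0}\ .
  \]
\end{lem}

\begin{proof}
  For large $n$, split $\{\xi\in A:\,\varrho(\xi,\xi_0)<1/n\}$ into
  finitely many sets on which $\pi$ oscillates by at most $1/n$. One of
  them is not coherent. It contains points $\xi_n,\xi_n'$ such that
  \[
  \tau_{\xi_n}(z_n)+\sigma_{\xi_n'}(z_n)<
  \tfrac\theta2(\lambda_{\xi_n}+\lambda_{\xi_n'})
  \]
  for some $z_n\in M$. Now pass to a subsequence.
\end{proof}

When we use this lemma, objects attached to $\xi_0$, $\xi_n$ or $\xi_n'$
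carry the same subscript and prime. For instance, $\lambda_n'$ means
$\lambda_{\xi_n'}$.

\subsection{Embeddings of $\boldsymbol{\ell_p}$}

Let $1\leq p<\infty$. Give $T_p=\ell_p\times[0,\infty)$ the metrizable
topology induced by the injection
$(x,s)\mapsto(x,\norm x^p+s^p)$ into $\br^{\bn}\times\br$. The norm of
$\ell_p$ is lower semicontinuous under coordinatewise convergence, so the
sets $\{\norm x^p+s^p\leq R\}$ are compact in $T_p$. Put
\[
\langle x,s\rangle(z)=\big(\norm{x-z}^p+s^p\big)^{1/p}
\qquad(z\in\ell_p)\ .
\]
This is the distance from $(x,s)$ to $(z,0)$ in $\ell_p\oplus_p\br$, so
it is $1$-Lipschitz in $z$. For fixed $z$ it is continuous on $T_p$.
Indeed, if $z$ has finite support $F$, then
\[
\langle x,s\rangle(z)^p=\norm x^p+s^p+
\sum_{i\in F}\big(\abs{x(i)-z(i)}^p-\abs{x(i)}^p\big)\ ,
\]
and the general case follows by uniform approximation. Consequently
$s=\inf_z\langle x,s\rangle(z)$ is upper semicontinuous and locally
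bounded on $T_p$. Since the segment from $(x,s)$ to $(y,-t)$ meets
$\ell_p\times\{0\}$, we also have
\begin{equation}
  \label{eq:reflect}
  \min_{z\in\ell_p}\big(\langle x,s\rangle(z)+\langle y,t\rangle(z)\big)
  =\big(\norm{x-y}^p+(s+t)^p\big)^{1/p}\ .
\end{equation}

\begin{thm}
  \label{thm:lp}
  For $1\leq p<\infty$ and $r\in\bn$, the space $\ell_p$ embeds into
  $C([0,\omega^r])$ with distortion at most $(1+1/r)^{1/p}$.
\end{thm}

\begin{proof}
  Let $\theta^p=r/(r+1)$. For $\xi=(x,s,y,t,\lambda)$ in
  $T_p\times T_p\times(0,\infty)$ put $\tau_\xi=\langle x,s\rangle$,
  $\sigma_\xi=\langle y,t\rangle$ and $\lambda_\xi=\lambda$. Let $\Omega$
  be the closed set of those $\xi$ for which
  $\tau_\xi+\sigma_\xi\geq\lambda$ on $\ell_p$. Then (P1) holds, and the
  points $(x,0,y,0,\norm{x-y})$ give (P2). On the set in (P3) we have
  $\tau_\xi(0),\sigma_\xi(0)\leq R+\norm z$ and $1/R\leq\lambda\leq R$, so
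  that set is compact. Thus $\Omega$ is a pair space over $\ell_p$.

  By upper semicontinuity, the sets
  \[
  \Omega_j=\Big\{\xi\in\Omega:\,(s+t)^p\geq\frac{j}{r+1}\lambda^p\Big\}
  \qquad(0\leq j\leq r)
  \]
  are closed. We have $\Omega_0=\Omega$. We also have $\Omega_r\subset Z$,
  because $\tau_\xi\geq s$ and $\sigma_\xi\geq t$. By~\eqref{eq:mono} and
  Theorem~\ref{thm:criterion}, it is enough to show that
  $\Omega_j^{[1]}\subset\Omega_{j+1}$ for $j<r$.

  Let $\xi_0\in\Omega_j^{[1]}$. Apply Lemma~\ref{lem:seq} with
  $\pi(\xi)=(s,t)$, and call the common limit $(\bar s,\bar t)$. Since
  $\xi_n\in\Omega_j$, we have $(\bar s+\bar t)^p\geq j\lambda_0^p/(r+1)$.
  By~\eqref{eq:reflect},
  \[
  \big(\tau_n(z_n)+\sigma_n'(z_n)\big)^p\geq
  \norm{x_n-y_n'}^p+(s_n+t_n')^p\ ,
  \]
  and $x_n-y_n'\to x_0-y_0$ coordinatewise. Passing to the limit, and then
  using~\eqref{eq:reflect} and (P1) for $\xi_0$, we obtain
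  \[
  \frac r{r+1}\lambda_0^p\geq\norm{x_0-y_0}^p+(\bar s+\bar t)^p
  \geq\lambda_0^p-(s_0+t_0)^p+\frac j{r+1}\lambda_0^p\ .
  \]
  This says that $\xi_0\in\Omega_{j+1}$.
\end{proof}

\subsection{Embeddings of $\boldsymbol{L_1}$}

A metric space $(M,d)$ has \emph{negative type} if $(M,\sqrt d)$ is
isometric to a subset of a Hilbert space. It is classical that $L_1$ has
negative type: send $x\in L_1$ to the indicator function, in
$L_2([0,1]\times\br)$, of the region between the graph of $x$ and the
horizontal axis.

\begin{thm}
  \label{thm:neg}
  For $r\in\bn$, every separable metric space of negative type embeds
  into $C([0,\omega^r])$ with distortion at most
  $\frac{\sqrt{r+1}+1}{\sqrt{r+1}-1}$.
\end{thm}

\begin{proof}
  Let $\theta=\frac{\sqrt{r+1}-1}{\sqrt{r+1}+1}$, so that
  $(1-\theta)^2/4=\theta/r$. We may assume that $M\subset\ell_2$ and
  $d(x,y)=\norm{x-y}^2$. Let $\Omega$ be the closure in
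  $T_2\times T_2\times(0,\infty)$ of the set of points $(x,0,y,0,d(x,y))$
  with $x\neq y$ in $M$. For $\xi=(x,s,y,t,\lambda)\in\Omega$, let
  $\tau_\xi$ and $\sigma_\xi$ be the restrictions to $M$ of
  $\langle x,s\rangle^2$ and $\langle y,t\rangle^2$, and let
  $\lambda_\xi=\lambda$. These functions are $1$-Lipschitz for $d$ and
  satisfy (P1), since both properties pass to pointwise limits.
  Conditions (P2) and (P3) follow as before. The closed sets
  \[
  \Omega_j=\{\xi\in\Omega:\,s^2+t^2\geq j\theta\lambda/r\}
  \qquad(0\leq j\leq r)
  \]
  satisfy $\Omega_0=\Omega$ and $\Omega_r\subset Z$. So it again suffices
  to show that $\Omega_j^{[1]}\subset\Omega_{j+1}$ for $j<r$.

  Let $\xi_0\in\Omega_j^{[1]}$, and apply Lemma~\ref{lem:seq} with
  $\pi(\xi)=(s,t)$. The common limit $(\bar s,\bar t)$ satisfies
  $\bar s^2+\bar t^2\geq j\theta\lambda_0/r$. We have
  \[
  \norm{x_n-x_0}^2=\langle x_n,s_n\rangle(x_0)^2-s_n^2\to s_0^2-\bar s^2\ ,
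  \]
  and the same holds for $x_n'$. By (P1) for $\xi_n'$ and the triangle
  inequality in $\ell_2\oplus_2\br$, for large $n$,
  \[
  \sqrt{\lambda_n'-\sigma_n'(z_n)}\leq\sqrt{\tau_n'(z_n)}\leq
  \sqrt{\tau_n(z_n)}+\norm{x_n-x_n'}+\abs{s_n-s_n'}\ .
  \]
  In the limit this gives the first of the two inequalities
  \[
  \sqrt{\lambda_0-b}-\sqrt a\leq2\sqrt{s_0^2-\bar s^2}\ ,\qquad
  \sqrt{\lambda_0-a}-\sqrt b\leq2\sqrt{t_0^2-\bar t^2}\ .
  \]
  The second follows in the same way from (P1) for $\xi_n$. Put
  $P=\sqrt{\lambda_0-b}+\sqrt a$ and $Q=\sqrt{\lambda_0-a}+\sqrt b$, and
  note that $P+Q\leq2\sqrt{2\lambda_0}$. The sum of the two left-hand
  sides is
  \[
  (\lambda_0-a-b)\Big(\frac1P+\frac1Q\Big)\geq
  \frac{4(1-\theta)\lambda_0}{P+Q}\geq(1-\theta)\sqrt{2\lambda_0}\ .
  \]
  The sum of the right-hand sides is at most
  $2\sqrt{2(s_0^2+t_0^2-\bar s^2-\bar t^2)}$. Hence
  \[
  s_0^2+t_0^2\geq\bar s^2+\bar t^2+\frac{(1-\theta)^2}4\lambda_0\geq
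  \frac{(j+1)\theta\lambda_0}{r}\ .\qedhere
  \]
\end{proof}

\subsection{Embeddings of spaces with separable dual}

A lemma of Zippin~\cite{Z} places a space with separable dual close to a
copy of $C(K)$, for some countable $K$, with an error proportional to the
norm of the vector. It was used in~\cite{PS1,PS2} to transfer bounded,
uniformly discrete subsets into $C(K)$ with small distortion. The next
theorem embeds the whole space.

\begin{thm}
  \label{thm:szlenk}
  Let $X$ be a separable Banach space, let $\vare>0$, and let
  $\Sz(X,\vare)\leq\alpha<\omega_1$. Then $X$ embeds into
  $C([0,\omega^\alpha])$ with distortion at most $1+\vare$.
\end{thm}

\begin{proof}
  Let $M=X$ and $\theta=1/(1+\vare)$. Let $\Omega$ be the closure in
  $\cL^3\times(0,\infty)$ of the set of quadruples
  \[
  \Big(\norm{x-\cdot},\ \norm{y-\cdot},\
  x^*\big(\cdot-\tfrac{x+y}2\big),\ \norm{x-y}\Big)\ ,
  \]
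  where $x\neq y$, $\norm{x^*}=1$ and $x^*(x-y)=\norm{x-y}$. For
  $\xi=(\tau,\sigma,\varphi,\lambda)\in\Omega$ the function $\varphi$ is
  affine, and its linear part $x_\xi^*\in B_{X^*}$ depends
  $w^*$-continuously on $\xi$. The following inequalities hold for the
  quadruples above, and hence throughout $\Omega$:
  \begin{gather}
    \label{eq:affine}
    \tfrac\lambda2-\tau\leq\varphi\leq\sigma-\tfrac\lambda2\ ,\\
    \label{eq:katetov}
    \norm{z-w}\leq\tau(z)+\tau(w)\ ,\qquad
    \norm{z-w}\leq\sigma(z)+\sigma(w)\qquad(z,w\in X)\ .
  \end{gather}
  Conditions (P1) and (P2) are clear. On the set in (P3) the numbers
  $\tau(z)$, $\sigma(z)$, $\abs{\varphi(z)}$ and $\lambda$ are at most
  $R$, so that set is compact. Thus $\Omega$ is a pair space.

  Consider the closed sets
  $\Omega_\beta=Z\cup\{\xi:\,x_\xi^*\in B_\vare^\beta\}$. We have
  $\Omega_0=\Omega$ and $\Omega_\alpha=Z$, and
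  $\Omega_\beta=\bigcap_{\gamma<\beta}\Omega_\gamma$ at limit ordinals.
  So it suffices to show that $\Omega_\beta^{[1]}\subset\Omega_{\beta+1}$.

  Let $\xi_0\in\Omega_\beta^{[1]}\setminus Z$. Choose $v,w\in X$ with
  $\tau_0(v)+\sigma_0(w)<\theta\lambda_0$, and put $u=(v+w)/2$. Apply
  Lemma~\ref{lem:seq} with $\pi=0$. As $Z$ is closed, $x^*_{\xi_n}$ and
  $x^*_{\xi_n'}$ lie in $B_\vare^\beta$ for large $n$, and both sequences
  converge weak$^*$ to $x^*_{\xi_0}$. By~\eqref{eq:katetov},
  \[
  2\norm{z_n-u}\leq\tau_n(z_n)+\tau_n(v)+\sigma_n'(z_n)+\sigma_n'(w)\ ,
  \]
  so $\limsup\norm{z_n-u}<\theta\lambda_0$. Since
  $(\varphi_n-\varphi_n')(u)\to0$, it follows from~\eqref{eq:affine} that
  \[
  \liminf\,(x^*_{\xi_n}-x^*_{\xi_n'})(z_n-u)
  =\liminf\,(\varphi_n-\varphi_n')(z_n)
  \geq\lambda_0-a-b\geq\vare\theta\lambda_0\ .
  \]
  Therefore $\norm{x^*_{\xi_n}-x^*_{\xi_n'}}>\vare$ for large $n$, and so
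  $x^*_{\xi_0}\in B_\vare^{\beta+1}$.
\end{proof}

\section{Lower bounds on the $C(K)$-distortion}
\label{sec:lower}

Suppose that a Banach space $X$ embeds into $C(K)$ with distortion $D$.
Scale the embedding $f$ so that
$\norm{x-y}\leq\norm{f(x)-f(y)}\leq D\norm{x-y}$, and put
$g(x)=\frac12(f(x)-f(-x))$. In this section we use only the fact that
\begin{equation}
  \label{eq:odd}
  g\colon X\to C(K)\text{ is odd and $D$-Lipschitz, and }
  \norm{g(x)}\geq\norm x\text{ for all }x\in X\ .
\end{equation}

\subsection{Lower bounds for $\boldsymbol{\ell_p}$ and $\boldsymbol{L_1}$}

The next argument combines the induction in~\cite[Theorem~6]{BFSZ} with
the Borsuk-Ulam theorem, which was applied to embeddings into $\co$
in~\cite[Proposition~3.1]{KL}. Let $\bs$ be the set of finitely supported
unit vectors of $\ell_2$. It is the increasing union of the spheres
$\bs^N\subset\br^{N+1}$.

\begin{prop}
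  \label{prop:bu}
  Let $X$ be a Banach space and $0<\theta<1$. Let
  $h_1,\dots,h_k\colon\bs\to X$ be odd maps that are continuous on each
  $\bs^N$. Suppose that for all $v_1,\dots,v_k\in\bs$ there is a unit
  vector $u\in X$ with $\norm{u-h_i(v_i)}\leq\theta$ for $1\leq i\leq k$.
  If $K$ is compact and $X$ embeds into $C(K)$ with distortion
  $D<1/\theta$, then $K^{(k)}\neq\emptyset$.
\end{prop}

\begin{proof}
  Take $g$ as in~\eqref{eq:odd}, let $\eta=1-D\theta>0$, and consider the
  closed sets
  \[
  \cX_i(v)=\{\kappa\in K:\,\abs{g(h_i(v))(\kappa)}\geq\eta\}\ .
  \]
  We show by induction on $j=0,\dots,k$ that
  \[
  K^{(j)}\cap\cX_1(v_1)\cap\dots\cap\cX_{k-j}(v_{k-j})\neq\emptyset
  \qquad\text{for all }v_1,\dots,v_{k-j}\in\bs\ .
  \]
  For $j=0$, take $u$ as in the hypothesis and $\kappa\in K$ with
  $\abs{g(u)(\kappa)}\geq1$. Since $\norm{g(u)-g(h_i(v_i))}\leq D\theta$,
  the point $\kappa$ lies in every $\cX_i(v_i)$.

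  Assume the statement for some $j<k$, and let
  $A=K^{(j)}\cap\bigcap_{i<k-j}\cX_i(v_i)$. Then $A$ meets
  $\cX_{k-j}(v)$ for every $v\in\bs$. So the odd map
  $v\mapsto g(h_{k-j}(v))|_A$ has no zero. If $A$ had $N<\infty$ points,
  the restriction of this map to $\bs^N$ would contradict the Borsuk-Ulam
  theorem. Hence the compact set $A$ is infinite, and any accumulation
  point of $A$ belongs to $A\cap K^{(j+1)}$.
\end{proof}

Let $\mu_k=\frac1k\be\abs{w_1+\dots+w_k}$, where $w_1,\dots,w_k$ are
independent symmetric signs. Then $\mu_2=\mu_3=\frac12$. The sum has
second moment $k$ and fourth moment at most $3k^2$, so H\"older's
inequality gives $\mu_k\geq(3k)^{-1/2}$.

\begin{thm}
  \label{thm:lower}
  Let $r\in\bn$ and let $K$ be a compact space with
  $K^{(r+1)}=\emptyset$. Then
  \[
  c_{C(K)}(\ell_p)\geq\Big(1+\frac1r\Big)^{1/p}\quad(1\leq p<\infty)
  \qquad\text{and}\qquad c_{C(K)}(L_1)\geq\frac1{1-\mu_{r+1}}\ .
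  \]
\end{thm}

\begin{proof}
  We apply Proposition~\ref{prop:bu} with $k=r+1$. For $\ell_p$,
  partition $\bn$ into $k$ infinite sets. Let $h_i(v)$ be the copy of $v$
  on the $i$th set, multiplied by the positive scalar that makes its
  $\ell_p$-norm equal to $k^{-1/p}$. Then $u=\sum_ih_i(v_i)$ has norm $1$,
  and $\norm{u-h_i(v_i)}^p=r/(r+1)$.

  For $L_1$, let $\gamma_{i,n}$ ($1\leq i\leq k$, $n\in\bn$) be
  independent standard Gaussian variables on $[0,1]$, and put
  $h_i(v)=\operatorname{sign}\sum_nv(n)\gamma_{i,n}$. These maps are odd,
  and they are continuous on each $\bs^N$ by dominated convergence. For
  any $v_1,\dots,v_k$, the functions $w_i=h_i(v_i)$ are independent
  symmetric signs. Let $u=1$ where $\sum_iw_i\geq0$, and $u=-1$ elsewhere.
  By symmetry $\be(uw_i)$ does not depend on $i$, so it equals $\mu_k$.
  Thus $\norm u_1=1$ and $\norm{u-w_i}_1=1-\be(uw_i)=1-\mu_k$.
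\end{proof}

\subsection{Renormings of spaces with large Szlenk index}

The tree of vectors and functionals in the next proof is of a known
kind. It goes back to Stegall~\cite{St}, and versions governed by the
Szlenk index are due to Brooker~\cite{Br}. We include the construction.
The resulting metric obstruction is similar to those in~\cite{PS1,PS2},
and the idea of realizing such a configuration by a renorming appears
in~\cite{Pr}.

\begin{thm}
  \label{thm:renorm}
  Let $1\leq\alpha<\omega_1$ and let $X$ be a separable Banach space with
  $\Sz(X)>\alpha$. There is a space $Y$ isomorphic to $X$ such that
  $c_{C(K)}(Y)\geq2$ for every compact space $K$ with
  $K^{(\alpha+1)}=\emptyset$.
\end{thm}

\begin{proof}
  Since $\Sz(X)$ is a limit ordinal or $\infty$, there is $\vare>0$ with
  $B_\vare^{\alpha+1}\neq\emptyset$. Form a countable rooted tree with
  ordinal labels as follows. The root has label $\alpha+1$. A node with
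  label $0$ has no children. A node with label $\beta+1$ has an infinite
  sequence of children with label $\beta$. A node with a limit label
  $\beta$ has a sequence of children whose labels increase strictly to
  $\beta$. Enumerate the nodes as $0,1,2,\dots$ so that the parent $n^-$
  of each $n\geq1$ satisfies $n^-<n$. Write $o(n)$ for the label of $n$,
  and write $m\preccurlyeq n$ if $m$ is $n$ or an ancestor of $n$.

  We choose $x_n^*\in B_\vare^{o(n)}$ for $n\geq0$ and $x_n\in X$ for
  $n\geq1$ such that, for all $n\geq1$,
  \begin{gather}
    \label{eq:tree1}
    \norm{x_n}\leq5/\vare\ ,\qquad x_n^*(x_n)=1\ ,\qquad
    x_m^*(x_n)=0\quad(0\leq m<n)\ ,\\
    \label{eq:tree2}
    \abs{(x_n^*-x_{n^-}^*)(x_m)}\leq2^{-n}\quad(1\leq m<n)\ .
  \end{gather}
  Start with any $x_0^*\in B_\vare^{\alpha+1}$. At step $n$ we have
  $x_{n^-}^*\in B_\vare^{o(n)+1}$. So there is a sequence $(y_i^*)$ in
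  $B_\vare^{o(n)}$ converging weak$^*$ to $x_{n^-}^*$ with
  $\norm{y_i^*-x_{n^-}^*}>\vare/2$. Let $E$ be the span of
  $x_0^*,\dots,x_{n-1}^*$. We claim that the distance from $y_i^*$ to $E$
  exceeds $\vare/5$ for large $i$. Otherwise, since $\dim E<\infty$, we
  would have $\limsup\norm{y_i^*-e^*}\leq\vare/5$ along a subsequence for
  some $e^*\in E$. Then $\norm{x_{n^-}^*-e^*}\leq\vare/5$, and the triangle
  inequality gives the contradiction $\vare/2\leq2\vare/5$. Let
  $x_n^*=y_i^*$ for $i$ so large that the claim and~\eqref{eq:tree2} hold.
  The distance from $x_n^*$ to $E$ is the norm of its restriction to
  $\bigcap_{m<n}\ker x_m^*$, so there is $x_n$ satisfying~\eqref{eq:tree1}.

  Next we observe that
  \begin{equation}
    \label{eq:tree3}
    \abs{x_n^*(x_m)-\mathbf1_{m\preccurlyeq n}}\leq2^{-m}
    \qquad(m\geq1,\ n\geq0)\ .
  \end{equation}
  Indeed, let $n'$ be the largest node with $n'\preccurlyeq n$ and
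  $n'\leq m$. Then $x_{n'}^*(x_m)=\mathbf1_{m\preccurlyeq n}$
  by~\eqref{eq:tree1}. Summing~\eqref{eq:tree2} along the path from $n'$
  to $n$ gives $\abs{(x_n^*-x_{n'}^*)(x_m)}\leq\sum_{j>m}2^{-j}$.

  Let $Y$ be $X$ with the equivalent norm
  \[
  \norm x_Y=\max\Big\{\frac\vare{20}\norm x,\ \sup_n\abs{x_n^*(x)}\Big\}\ .
  \]
  Then $\norm{x_l}_Y\geq1$ for all $l\geq1$. Let $N\geq1$, let $i,j\geq N$
  be distinct children of the same node, and let $i\preccurlyeq l$. For
  every $n$ the number
  $\mathbf1_{l\preccurlyeq n}-\frac12\mathbf1_{i\preccurlyeq n}
  +\frac12\mathbf1_{j\preccurlyeq n}$ is $0$ or $\pm\frac12$.
  So~\eqref{eq:tree1} and~\eqref{eq:tree3} give
  \begin{equation}
    \label{eq:half}
    \norm{x_l-\tfrac12(x_i-x_j)}_Y\leq\tfrac12+2^{1-N}\ .
  \end{equation}

  Suppose now that $Y$ embeds into $C(K)$ with distortion $D<2$. We must
  show that $K^{(\alpha+1)}\neq\emptyset$. Take $g\colon Y\to C(K)$ as
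  in~\eqref{eq:odd}. Put $H=K\times\{-1,1\}$, and define
  $G\colon Y\to C(H)$ by $G(x)(\kappa,e)=e\,g(x)(\kappa)$. Then $G$ is odd
  and $D$-Lipschitz, and for each $l\geq1$ there is $\kappa_l\in H$ with
  $G(x_l)(\kappa_l)\geq1$. Let $H_n$ be the closure of
  $\{\kappa_l:\,l\geq1,\ n\preccurlyeq l\}$. Choose $N$ such that
  $\eta=1-D(\frac12+2^{1-N})>0$. If $i,j\geq N$ are distinct children of
  the same node, then $G(\frac12(x_i-x_j))\geq\eta$ on $H_i$
  by~\eqref{eq:half}. Exchanging $i$ and $j$ and using oddness, we see
  that the same function is at most $-\eta$ on $H_j$. Hence
  $H_i\cap H_j=\emptyset$.

  It follows by induction on $o(n)$ that $H_n^{(o(n))}\neq\emptyset$. This
  is clear if $o(n)=0$. If $o(n)=\beta+1$, then $H_n^{(\beta)}$ contains
  the pairwise disjoint nonempty sets $H_i^{(\beta)}$, where $i\geq N$
  runs over children of $n$. So it is infinite, and
  $H_n^{(\beta+1)}\neq\emptyset$. If $o(n)$ is a limit ordinal, then
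  $H_n^{(o(i))}\neq\emptyset$ for all children $i$ of $n$, and we conclude
  by compactness. At the root we get $H^{(\alpha+1)}\neq\emptyset$, and
  therefore $K^{(\alpha+1)}\neq\emptyset$.
\end{proof}

\section{Applications and open problems}
\label{sec:appl}

We begin by closing the gap in~\eqref{eq:old}.

\begin{cor}
  \label{cor:exact}
  Let $r\in\bn$ and let $K$ be a countable compact space with
  $\cbi(K)=r+1$. Then $c_{C(K)}(\ell_p)=(1+1/r)^{1/p}$ for
  $1\leq p<\infty$, and
  \[
  c_{C(K)}(\Delta_k)=
  \begin{cases}
    1&\text{if }1\leq k\leq r,\\
    1+1/r&\text{if }r<k\leq\infty.
  \end{cases}
  \]
  These values are attained. Moreover,
  \[
  1+\frac1{\sqrt{3(r+1)}}\leq c_{C(K)}(L_1)\leq1+\frac2{\sqrt{r+1}-1}\ .
  \]
\end{cor}

\begin{proof}
  The space $C(K)$ contains $C([0,\omega^r])$ isometrically, and
  $K^{(r+1)}=\emptyset$. So the statements on $\ell_p$ and $L_1$ follow
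  from Theorems~\ref{thm:lp}, \ref{thm:neg} and~\ref{thm:lower}.
  By~\cite[Theorems~1 and~6]{BFSZ}, the segment $\Delta_r$ embeds
  isometrically into $C([0,\omega^r])$, and
  $c_{C(K)}(\Delta_{r+1})\geq1+1/r$. For $k>r$ it remains to note that
  $\Delta_{r+1}\subset\Delta_k\subset\ell_1$.
\end{proof}

\begin{rem}
  Although $\ell_1$ and $L_1$ have the same finite subsets up to
  isometry, they are already distinguished by $C([0,\omega^2])$. The
  distortion of $\ell_1$ there is $3/2$. That of $L_1$ is $2$, by
  Theorem~\ref{thm:lower} and the universal bound of~\cite{KL}.
\end{rem}

Letting $r\to\infty$ answers Question~1 of~\cite{BFSZ}.

\begin{cor}
  \label{cor:ai}
  The spaces $\ell_p$ $(1\leq p<\infty)$ and $L_1$, and all separable
  metric spaces of negative type, embed almost isometrically into
  $C([0,\omega^\omega])$.
\end{cor}

\begin{proof}
  The space $C([0,\omega^\omega])$ contains each $C([0,\omega^r])$
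  isometrically. Apply Theorems~\ref{thm:lp} and~\ref{thm:neg}.
\end{proof}

When all equivalent norms are considered, only the values $1$ and $2$
remain. This characterizes the Szlenk index in terms of distortion.

\begin{cor}
  \label{cor:dichotomy}
  Let $K$ be a countably infinite compact space with $\cbi(K)=\alpha+1$,
  and let $X$ be a separable Banach space.
  \begin{enumerate}
  \item If $\Sz(X)\leq\alpha$, then $c_{C(K)}(Y)=1$ for every $Y$
    isomorphic to $X$.
  \item If $\Sz(X)>\alpha$, then $c_{C(K)}(Y)=2$ for some $Y$ isomorphic
    to $X$.
  \end{enumerate}
  In particular, every separable superreflexive space embeds almost
  isometrically into $C([0,\omega^\omega])$.
\end{cor}

\begin{proof}
  In the first case $\Sz(Y,\vare)\leq\alpha$ for all $\vare>0$, and
  Theorem~\ref{thm:szlenk} applies. In the second case use
  Theorem~\ref{thm:renorm} and the upper bound $2$ from~\cite{KL}.
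  Superreflexive spaces have Szlenk index at most $\omega$.
\end{proof}

The last statement answers Question~2 of~\cite{BFSZ}. No smaller ordinal
interval would do: if $\alpha<\omega$, then some renorming of $\ell_2$
has $C(K)$-distortion $2$. We now turn to Question~3. As noted in the
introduction, the case of $\cotype$ also follows from~\cite{PS1}.

\begin{cor}
  \label{cor:classes}
  For every countably infinite compact space $K$,
  \[
  c_{C(K)}(\type)=c_{C(K)}(\cotype)=c_{C(K)}(\sepref)=2\ ,
  \]
  and each supremum is attained by a single space.
\end{cor}

\begin{proof}
  The three classes are closed under isomorphisms. By
  Corollary~\ref{cor:dichotomy} it suffices to find in each of them, for
  every $\alpha<\omega_1$, a space with Szlenk index greater than
  $\alpha$. For $\sepref$ take Szlenk's spaces, and for $\cotype$ take
  $\ell_1$.

  For $\type$ we recall how to obtain a separable space of type $2$ with
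  nonseparable dual. James~\cite{J2} constructed a nonreflexive space $J$
  of type $2$. By his characterization of reflexivity~\cite{J1}, there
  are sequences $(e_j)$ in $B_J$ and $(e_i^*)$ in $B_{J^*}$ such that
  $e_i^*(e_j)=\frac12$ for $i\leq j$ and $e_i^*(e_j)=0$ for $i>j$. Consider
  an ultrapower of $J$ along a free ultrafilter on $\bn$. It has type $2$.
  For rational $q\in(0,1)$ let $y_q$ be the vector represented by
  $(e_{\lceil qn\rceil})_n$. For irrational $a\in(0,1)$ let $y_a^*$ be the
  functional represented by $(e^*_{\lceil an\rceil})_n$. Then $y_a^*(y_q)$
  is $\frac12$ if $a<q$ and $0$ if $a>q$. So the restrictions of the
  $y_a^*$ to the closed span of the $y_q$ form an uncountable
  $\frac12$-separated set. This span is the required space.
\end{proof}

Two problems remain open. For $L_1$ and $r\geq3$ we have found only the
order of magnitude of the excess distortion.

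\begin{qn}
  What is the exact value of $c_{C([0,\omega^r])}(L_1)$ for $r\geq3$?
\end{qn}

Corollary~\ref{cor:dichotomy} says nothing about a particular norm on a
space with nonseparable dual. The usual norm of $\ell_1$ and the
renorming in~\cite{PS1} show that both extremes occur.

\begin{qn}
  Is there a description, in linear terms, of the separable Banach spaces
  that embed almost isometrically into $C(K)$ for some countable compact
  space $K$?
\end{qn}

\begin{thebibliography}{99}

\bibitem{A} I.~Aharoni, \emph{Every separable metric space is Lipschitz
    equivalent to a subset of $c_0^+$}, Israel J. Math. \textbf{19}
  (1974), 284--291.

\bibitem{As} P.~Assouad, \emph{Remarques sur un article de Israel Aharoni
    sur les prolongements lipschitziens dans $c_0$}, Israel J. Math.
  \textbf{31} (1978), 97--100.

\bibitem{B} F.~Baudier, \emph{A topological obstruction for
    small-distortion embeddability into spaces of continuous functions on
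    countable compact metric spaces}, arXiv:1305.4025.

\bibitem{BFSZ} F.~Baudier, D.~Freeman, Th.~Schlumprecht and A.~Zs\'ak,
  \emph{The metric geometry of the Hamming cube and applications}, Geom.
  Topol. \textbf{20} (2016), 1427--1444. Statements are numbered here as
  in arXiv:1403.4376.

\bibitem{BL} F.~Baudier and G.~Lancien, \emph{Asymptotic and nonlinear
    geometries of Banach spaces and their interactions},
  arXiv:2512.00817.

\bibitem{Br} P.~A.~H.~Brooker, \emph{Absolutely convex sets of large
    Szlenk index}, arXiv:1612.08127.

\bibitem{J1} R.~C.~James, \emph{Weak compactness and reflexivity}, Israel
  J. Math. \textbf{2} (1964), 101--119.

\bibitem{J2} R.~C.~James, \emph{Nonreflexive spaces of type $2$}, Israel
  J. Math. \textbf{30} (1978), 1--13.

\bibitem{KL} N.~J.~Kalton and G.~Lancien, \emph{Best constants for
    Lipschitz embeddings of metric spaces into $c_0$}, Fund. Math.
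  \textbf{199} (2008), 249--272.

\bibitem{KM} J.-L.~Krivine and B.~Maurey, \emph{Espaces de Banach
    stables}, Israel J. Math. \textbf{39} (1981), 273--295.

\bibitem{L} G.~Lancien, \emph{A survey on the Szlenk index and some of its
    applications}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.
  \textbf{100} (2006), 209--235.

\bibitem{MS} S.~Mazurkiewicz and W.~Sierpi\'nski, \emph{Contribution \`a
    la topologie des ensembles d\'enombrables}, Fund. Math. \textbf{1}
  (1920), 17--27.

\bibitem{Pe} J.~Pelant, \emph{Embeddings into $c_0$}, Topology Appl.
  \textbf{57} (1994), 259--269.

\bibitem{Pr} A.~Proch\'azka, \emph{Linear properties of Banach spaces and
    low distortion embeddings of metric graphs}, arXiv:1603.00741.

\bibitem{PS1} A.~Proch\'azka and L.~S\'anchez-Gonz\'alez, \emph{Low
    distortion embeddings into Asplund Banach spaces}, arXiv:1311.4584.

\bibitem{PS2} A.~Proch\'azka and L.~S\'anchez-Gonz\'alez, \emph{Low
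    distortion embeddings between $C(K)$ spaces}, arXiv:1408.0211.

\bibitem{St} C.~Stegall, \emph{The Radon-Nikodym property in conjugate
    Banach spaces}, Trans. Amer. Math. Soc. \textbf{206} (1975), 213--223.

\bibitem{Sz} W.~Szlenk, \emph{The non-existence of a separable reflexive
    Banach space universal for all separable reflexive Banach spaces},
  Studia Math. \textbf{30} (1968), 53--61.

\bibitem{Z} M.~Zippin, \emph{The separable extension problem}, Israel J.
  Math. \textbf{26} (1977), 372--387.

\end{thebibliography}

\end{document}
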